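\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\zl}{z_{\mathrm{loc}}}
\newcommand{\cd}{c_{\mathrm d}}
\newcommand{\cre}{c_{\mathrm r}}
\def\ER{Erd\H{o}s--R\'enyi }

\title{Delocalization and relocalization of zero modes\\ in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the orthogonal projector onto the kernel of the adjacency matrix of the \ER graph with $n$ vertices and fixed mean degree $c$. We prove that its proportion of non-zero entries converges to an explicit constant $\theta(c)^2$, which is positive exactly when $c$ lies strictly between $\cd=1.421529\ldots$ and $\cre=3.154985\ldots$. Inside this window, the zero-energy component of a particle placed at a random vertex spreads, with probability $\theta$, over $\theta n$ sites. Outside, its support is bounded in probability. We also show that the window consists of exactly those $c$ for which the kernel cannot be almost spanned by an orthonormal family with $O(n)$ non-zero coordinates. This establishes the two transitions predicted by Bauer and Golinelli (2001), in a form that does not depend on a choice of basis.
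\end{abstract}

\section{Introduction}
\subsection{Motivations}
Let $G_n$ be the \ER graph on $n$ vertices with edge probability $c/n$, where $c>0$ is fixed, and let $A$ be its adjacency matrix. In the theory of disordered systems, $A$ is the Hamiltonian of a particle hopping on a random network, and one wants to know whether its eigenvectors are confined to a few sites or spread over the system. The eigenvalue $0$ has a multiplicity proportional to $n$, which is known exactly. Let $(a,b)$ be the solution of
\begin{equation}\label{ab}
a=ce^{-b},\qquad b=ce^{-a}
\end{equation}
for which $a$ is smallest.

\begin{theorem}[\cite{KS,BLS}]\label{th:rank}
For every $c>0$, we have in probability
\[
\frac{\dim\ker A}{n}\xrightarrow[n\to\infty]{} z:=\frac{a+b+ab}{c}-1 .
\]
\end{theorem}

This formula was predicted by Bauer and Golinelli \cite{BG}, who went on to ask where the corresponding eigenvectors, or \emph{zero modes}, are located. They enumerated certain maximal finite trees that carry zero modes, and evaluated the total contribution of those trees as $\zl n$, where
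\begin{equation}\label{s}
\zl:=\frac{s+b+sb-be^s}{c},\qquad s:=\min\left\{u\ge0\colon u=a\exp\left(c(e^{u-a}-1)\right)\right\}.
\end{equation}
They observed that $\zl=z$ unless $ca>1$, and that the latter happens exactly on an interval $(\cd,\cre)$ with
\[
\cd=1.421529\ldots,\qquad \cre=3.154985\ldots.
\]
From this deficit they inferred a delocalization transition at $\cd$, above which some eigenvectors occupy a positive fraction of the system, followed by a relocalization transition at $\cre$. The value $\cd$ had been found by Harris \cite{Harris} in a model without cycles, and it agrees with the simulations of Evangelou and Economou \cite{EE}.

\begin{question}\label{q}
Do the zero modes of $G_n$ spread over a positive fraction of the vertices when $\cd<c<\cre$, and are they localized otherwise?
\end{question}

Much has since been proved about the spectrum of $G_n$ near $0$. Coste and Salez \cite{CS} established another prediction of Bauer and Golinelli, the emergence of extended states at zero in the limiting spectral measure at $c=e$. Glasgow, Kwan, Sah and Sawhney \cite{GKSS} determined the rank of $A$ exactly for $c\ne e$. A separate line of work concerns the continuous spectrum of random trees, see \cite{BSV,AB,BO,sharp}. To our knowledge, Question \ref{q} has remained open.

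The inequality $\zl<z$ does not answer it, since it only says that one family of local vectors is incomplete. In fact, for every $c$, the leaf removal algorithm of \cite{KS} produces linearly independent null vectors of bounded support that account for all but an arbitrarily small part of the nullity. On the other hand, a generic element of $\ker A$ has macroscopic support for every $c$. A transition can therefore only be seen by taking orthogonality into account. We answer Question \ref{q} affirmatively in terms of the spectral projector, and show that the same window governs the sparsity of orthonormal eigenbases.

\subsection{Projectors, local limits and leaf removal}
The mean degree $c$ is fixed throughout. We write \emph{whp} for ``with probability tending to $1$'', and $o(\cdot)$ estimates on random variables are meant in probability.

\paragraph{The projector.} For a finite graph, $\Pi$ denotes the orthogonal projector onto $\ker A$. If $e_x$ is the unit vector at a vertex $x$, then
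\[
\Pi e_x=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau e^{itA}e_x\,dt
\]
is the zero-energy component of a particle placed at $x$. We set
\[
S_x:=\{y\colon\Pi(x,y)\neq0\},\qquad \Sigma:=\{x\colon\Pi(x,x)>0\}.
\]
Thus $\Sigma$ is the set of vertices at which some null vector is non-zero. We write $\partial x$ for the set of neighbors of $x$, and $\partial S$ for the set of vertices outside $S$ with a neighbor in $S$.

\paragraph{Local limits.} Let $(T,o)$ be the Galton--Watson tree with Poisson$(c)$ offspring. For any property of the ball of a fixed radius, the proportion of vertices of $G_n$ that have it converges in probability to the probability that $o$ has it, see \cite{vdH}. We shall use the following consequence.
\begin{itemize}
\item[$(\star)$] For all $R$ and $\varepsilon>0$ there is $\varepsilon'>0$ such that whp, every set of at most $\varepsilon'n$ vertices has at most $\varepsilon n$ vertices within distance $R$.
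\end{itemize}
Indeed, for large $m$, whp at most $\varepsilon n/2$ vertices have more than $m$ vertices within distance $2R$, and any given vertex is within distance $R$ of at most $m$ of the remaining ones.

\paragraph{Leaf removal.} Starting from a finite graph, repeatedly delete a vertex of degree one (a \emph{leaf}) together with its neighbor (its \emph{partner}). When no leaf is left, the non-isolated vertices form the \emph{core}. Let $N_n$ be the number of vertices of the core of $G_n$ at which some null vector of the core is non-zero.

\begin{theorem}[\cite{KS,AFP,GKSS}]\label{th:core}
The core of $G_n$ has $\frac{(1-a)(b-a)}{c}\,n+o(n)$ vertices. If $c\ne e$, then $N_n$ is bounded in probability.
\end{theorem}

The first assertion is from \cite{KS,AFP}. The second is from \cite{GKSS}. Their Theorem 1.7 identifies the nullity of the core with its number of so-called special cycles, each of which carries an alternating null vector. The enumeration behind their Theorem 1.9 shows that the number and the lengths of these cycles are bounded in probability. Short cycles of $G_n$ are disjoint whp, so these vectors span the kernel of the core. At $c=e$ we have $a=b$, and the core has size $o(n)$. Hence $N_n=o(n)$ for every $c$.

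\subsection{Main results}
With $s$ as in (\ref{s}), define
\[
\theta:=\frac{a-s}{c}.
\]

\begin{theorem}\label{th:main}
We have $\theta>0$ if and only if $\cd<c<\cre$. For every $c>0$, in probability,
\begin{equation}\label{main}
\frac1{n^2}\left|\{(x,y)\colon\Pi(x,y)\ne0\}\right|\xrightarrow[n\to\infty]{}\theta^2 .
\end{equation}
More precisely, there is a random set $\cG_n$ of $\theta n+o(n)$ vertices, empty whp if $\theta=0$, such that:
\begin{enumerate}[(i)]
\item $\Pi(x,y)\ne0$ for all but $o(n^2)$ pairs $x,y\in\cG_n$, and $\max_x|S_x|=\theta n+o(n)$.
\item For every $\varepsilon>0$ there is $K$ such that whp, at most $\varepsilon n$ vertices $x\notin\cG_n$ have $|S_x|>K$.
\item $\sum_{x\in\cG_n}\Pi(x,x)=(z-\zl)n+o(n)$.
\item If $c\notin\{\cd,e,\cre\}$, there is a constant $C$ such that whp, $|S_x|\le C\log n$ for all $x\notin\cG_n$.
\end{enumerate}
\end{theorem}

Inside the window, the zero modes $\Pi e_x$ with $x\in\cG_n$ thus occupy essentially the same macroscopic set, and their total weight is the deficit found by Bauer and Golinelli. At $c=e$, for example, $\theta\approx0.28$. For any orthonormal basis $(\phi_i)$ of $\ker A$ we have $\Pi=\sum_i\phi_i\phi_i^{\top}$, so $\Pi$ has at most $\sum_i|\supp\phi_i|^2$ non-zero entries. Theorems \ref{th:rank} and \ref{th:main} therefore give the following.

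\begin{corollary}
If $\cd<c<\cre$, then every orthonormal basis of $\ker A$ contains a vector with at least $(\theta/\sqrt z-o(1))\sqrt n$ non-zero coordinates.
\end{corollary}

Our second result shows that this is not the effect of a few exceptional vectors. Define the \emph{cost} of a family of vectors as the sum of the sizes of their supports.

\begin{theorem}\label{th:basis}
\begin{enumerate}[(i)]
\item If $c\notin(\cd,\cre)$, there is a constant $C$ such that whp, $\ker A$ contains an orthonormal family of $\dim\ker A-o(n)$ vectors with cost at most $Cn$.
\item If $c\in(\cd,\cre)$, then for every $C$ there is $\varepsilon>0$ such that whp, every orthonormal family of at least $\dim\ker A-\varepsilon n$ null vectors has cost greater than $Cn$.
\end{enumerate}
\end{theorem}

These results concern supports. A typical vector $\Pi e_x$ with $x\in\Sigma$ keeps a positive share of its $\ell^2$ mass at $x$ (Lemma \ref{lm:good}), and we make no claim about transport or continuous spectrum. We do not know whether, inside the window, every orthonormal basis contains a vector whose support has linear size.

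On the tree $T$, the thresholds come from a branching process that is implicit in \cite{BG}. The difficulty is to exclude cancellations in $G_n$, where $\Pi(x,y)$ receives contributions of both signs from many long paths. We do this in three steps. At bounded distance, the cavity recursion shows that the entries of $\Pi$ do not vanish. Next, the orthogonality relations satisfied by $\Pi e_x$ force its support to be almost closed, and a first moment bound shows that such supports cannot have intermediate size. Finally, planting one small star in $G_n$ is undetectable in total variation, but it makes almost all entries between macroscopic rows non-zero. The second step follows the pattern of the classical gap argument for the giant component \cite{ER}, and the third is close in spirit to the pinning operation of \cite{CEGHR}.

\section{Null vectors of a fixed graph}
The results of this section are deterministic.

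\subsection{The projector near a finite tree}
A \emph{patch} in a locally finite graph is a pair $(X,W)$ of disjoint finite vertex sets, with $X\neq\emptyset$, such that:
\begin{itemize}
\item $X\cup W$ induces a tree, all of whose edges join $X$ to $W$;
\item all neighbors of the vertices of $X$ lie in $W$;
\item every vertex of $W$ has at least two neighbors in $X$.
\end{itemize}
These are the two-colored trees of \cite{BG}, without the maximality condition. We let $B$ be the $W\times X$ block of the adjacency matrix. An \emph{$R$-patch} is a patch with at most $R$ vertices, all of degree at most $R$ in the ambient graph.

\begin{lemma}\label{lm:patch}
Let $(X,W)$ be a patch of a finite graph. Let $G'=(V',E')$ be obtained by deleting $X\cup W$, let $\Pi'$ be its projector, let $M$ be the $W\times V'$ block of $A$, and set $Q:=M\Pi'M^\top$. Then $BB^\top$ is invertible, and the $X\times X$ and $V'\times V'$ blocks of $\Pi$ are respectively
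\begin{equation}\label{blocks}
I-B^\top(BB^\top+Q)^{-1}B\qquad\text{and}\qquad \Pi'-\Pi'M^\top(BB^\top+Q)^{-1}M\Pi'.
\end{equation}
\end{lemma}
\begin{proof}
Root the tree at a vertex of $X$, so that every vertex of $W$ has a child. If $h\in\R^W$ is non-zero, take a deepest $w$ with $h(w)\ne0$ and a child $x$ of $w$. Then $(B^\top h)(x)=h(w)\ne0$. Thus $B^\top$ is injective, and the equations at $X$ force every null vector to vanish on $W$. Writing $A'$ for the adjacency matrix of $G'$, the other equations say that $\ker A$ is the kernel of
\[
L\colon\R^X\oplus\ker A'\to\R^W,\qquad L(\psi,\phi')=B\psi+M\phi'.
\]
We have $L^*h=(B^\top h,\Pi'M^\top h)$ and $LL^*=BB^\top+Q$. The projector onto $\ker L$ is $I-L^*(LL^*)^{-1}L$, which gives (\ref{blocks}).
\end{proof}

The next proof uses the zero-energy cavity recursion of \cite{BLS,Salez}.

\begin{lemma}\label{lm:tree}
For any patch and any diagonal matrix $Q\ge0$, no entry of $I-B^\top(BB^\top+Q)^{-1}B$ vanishes. In particular, the graph has a null vector with support exactly $X$.
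\end{lemma}
\begin{proof}
Root the tree at $x\in X$, and set $h=(BB^\top+Q)^{-1}Be_x$ and $\psi=e_x-B^\top h$. Then
\[
\psi(u)+\sum_{w\in\partial u}h(w)=\mathbf 1_{(u=x)}\quad(u\in X),\qquad \sum_{u\in\partial w\cap X}\psi(u)=Q_{ww}h(w)\quad(w\in W).
\]
Starting from the leaves, define
\[
\alpha_u=\Big(1+\sum_{w\text{ child of }u}\beta_w\Big)^{-1},\qquad \beta_w=\Big(Q_{ww}+\sum_{u\text{ child of }w}\alpha_u\Big)^{-1}.
\]
These numbers are positive and finite, because every $w$ has a child. By induction from the leaves, $\psi(u)=-\alpha_uh(w)$ if $w$ is the parent of $u$, and $h(w)=\beta_w\psi(u)$ if $u$ is the parent of $w$. At the root, $\psi(x)=\alpha_x>0$. Hence $\psi$ vanishes nowhere. If $Q=0$, then $B\psi=0$, so $\psi$ extended by zero is a null vector.
\end{proof}

\subsection{Leaf removal as a local recursion}
We recall a recursion that goes back to \cite{KS}. In a locally finite graph, no oriented edge has a status at time $0$. At time $t+1$, the edge $x\to y$ is
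\begin{itemize}
\item \emph{free} if $u\to x$ is blocked at time $t$ for all $u\in\partial x\setminus\{y\}$;
\item \emph{blocked} if $u\to x$ is free at time $t$ for some $u\in\partial x\setminus\{y\}$.
\end{itemize}
By induction, a status is never lost, and no edge has both. When no time is mentioned we mean the final status, and an edge with no final status is \emph{undecided}.

A vertex is \emph{$t$-green} if all its incoming edges are blocked at time $t$, and \emph{green} if this holds for some $t$. It is \emph{brown} if it receives at least two free edges. The definitions show that every neighbor of a green vertex is brown, and that the green neighbors of a brown vertex are exactly those that send it a free edge. A \emph{cluster} is a connected component of the graph formed by the green vertices, the brown vertices and the edges between the two colors. Finally, $\cC_t$ is the set of vertices that, at time $t$, receive no free edge and at least two edges that are not blocked.

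\begin{lemma}\label{lm:leaf}
In a finite graph:
\begin{enumerate}[(i)]
\item A vertex that receives a free edge is not in $\Sigma$.
\item The core is contained in $\cC_t$ for all $t$.
\item Null vectors restrict to null vectors of the core, and any vertex of $\Sigma$ with a neighbor in $\Sigma$ lies in the core.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x\to y$ is free, then each $u\in\partial x\setminus\{y\}$ receives an edge that became free earlier. By induction a null vector vanishes at all such $u$, and the equation at $x$ makes it vanish at $y$. This proves (i).

In the leaf removal process, every neighbor of a deleted leaf is a partner, and so is every deleted neighbor of a surviving vertex. By induction along the process, the edge from a leaf to its partner is free, and the edges from that partner to its other neighbors are blocked. Partners therefore lie outside $\Sigma$, which gives (iii). Moreover, all edges entering the core from outside are blocked. Since the core has minimum degree at least two, induction on time shows that none of its edges acquires a status. This gives (ii).
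\end{proof}

\begin{lemma}\label{lm:cover}
In a tree, any finite set of green vertices of one cluster is contained in the set $X$ of some patch $(X,W)$.
\end{lemma}
\begin{proof}
Enlarge the set to a finite green set $X_0$ such that $X_0\cup\partial X_0$ is connected. If $w\in\partial X_0$ has only one neighbor in $X_0$, pick another neighbor $u$ such that $u\to w$ is free. Add $u$ to $X_0$. Each new neighbor $w'$ of $u$ receives an edge $u'\to w'$, with $u'\ne u$, that became free before $u\to w$ did. Add $u'$ as well, and continue. The times decrease, so the procedure stops, and the result is a patch.
\end{proof}

\subsection{Structure of a union of rows}
For $Y\subseteq\Sigma$, let $S_Y:=\bigcup_{y\in Y}S_y$, which contains $Y$. The next lemma says that $S_Y$ is connected to $Y$ and cannot be extended locally.

\begin{lemma}\label{lm:closed}
Let $G$ be finite, $Y\subseteq\Sigma$ and $S=S_Y$. There is a set $W\subseteq\partial S$ such that:
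\begin{enumerate}[(i)]
\item Every vertex of $\partial S$ has at least two neighbors in $S$.
\item Every component of the graph on $S\cup W$ formed by the edges touching $S$ meets $Y$.
\item If $\chi$ is a null vector of $G\setminus(S\cup W)$, the number of edges between $S\cup W$ and $\supp\chi$ is not $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a generic vector $f$ supported on $Y$, the null vector $\phi=\Pi f$ has support exactly $S$. The equation $A\phi=0$ gives (i). Since $f-\phi$ is orthogonal to $\ker A$, we may write $f-\phi=Ah$. Set $W:=\{w\in\partial S\colon h(w)\ne0\}$.

Suppose that a component $U$ misses $Y$, and let $\phi_U=\phi\mathbf 1_U\ne0$. The vector $A\phi_U$ vanishes on $S\cup W$, because a vertex of that set has either all or none of its $S$-neighbors in $U$. It also vanishes outside $S\cup\partial S$, while $h$ vanishes on $\partial S\setminus W$. Hence
\[
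\|\phi_U\|^2=-\langle\phi_U,Ah\rangle=-\langle A\phi_U,h\rangle=0,
\]
a contradiction. This proves (ii).

Suppose now that exactly one edge $\{w,u\}$ joins $w\in S\cup W$ to $u\in\supp\chi$. By (i) we cannot have $w\in S$, so $w\in W$. Extending $\chi$ by zero, we get $A\chi=\chi(u)e_w$. Since $f$ and $\phi$ are supported in $S$,
\[
0=\langle\chi,f-\phi\rangle=\langle A\chi,h\rangle=\chi(u)h(w)\ne0 .
\]
This proves (iii).
\end{proof}

\section{Proofs of the main results}
\subsection{Clusters of the Poisson tree}
We first derive the thresholds and the constants of \cite{BG} from a branching process.

\begin{lemma}\label{lm:threshold}
The function $c\mapsto ca$ increases from $0$ to $e$ on $(0,e]$, and decreases from $e$ to $0$ on $[e,\infty)$. We have $a=b$ for $c\le e$, and $a<b$ for $c>e$.
\end{lemma}
\begin{proof}
The system (\ref{ab}) has one solution with $a=b$, given by $ae^a=c$. Its solutions with $\lambda=b-a>0$ are parametrized by
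\[
a=\frac{\lambda}{e^\lambda-1},\qquad b=\frac{\lambda}{1-e^{-\lambda}},\qquad c=ae^b=be^a .
\]
Here $a<1<b$, and both $a$ and $ab=(\lambda/(2\sinh(\lambda/2)))^2<1$ decrease with $\lambda$. Differentiating $\log a-a=\log b-b$ gives
\[
(\log c)'=\frac{a'}{a}\,\frac{1-ab}{1-b}>0,
\]
so $c$ increases from $e$ to $\infty$. Such a solution thus exists exactly when $c>e$, and it then has the smallest $a$. On this branch, $ca=abe^a$ decreases from $e$ to $0$. On the symmetric branch, $ca=a^2e^a$ increases, and it equals $e$ at $c=e$.
\end{proof}

The thresholds $\cd<e<\cre$ are therefore the two solutions of $ca=1$. By (\ref{ab}), both satisfy $2\log c=ce^{-1/c}$.

\begin{lemma}\label{lm:gw}
In $T$, the root is green with probability $a/c$. On this event, the green vertices of its cluster form a Galton--Watson tree with offspring generating function $u\mapsto\exp(c(e^{a(u-1)}-1))$, whose mean is $ca$. Moreover,
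\begin{align*}
\PP(o\text{ is green, with an infinite cluster})&=\theta,\\
\PP(o\text{ is green, with a finite cluster})-\PP(o\text{ is brown, with a finite cluster})&=\zl .
\end{align*}
\end{lemma}
\begin{proof}
Give each child the status of the edge pointing to its parent. The probabilities $p_t,q_t$ of being free and blocked at time $t$ satisfy $p_{t+1}=e^{-c(1-q_t)}$ and $q_{t+1}=1-e^{-cp_t}$, with $p_0=q_0=0$. Hence $cp_t\uparrow a$ and $c(1-q_t)\downarrow b$. The numbers of free, undecided and blocked children of a vertex are thus independent Poisson variables with means $a$, $b-a$ and $c-b$. In particular, $o$ is green with probability $e^{-b}=a/c$.

A green root has Poisson$(c-b)$ children, all blocked. Each of them has a Poisson$(a)$ number of free children, conditioned to be positive, and these are its green children. The subtree of a free child has the law of $T$ given that $o$ is green. Since $c-b=c(1-e^{-a})$, the generating function is
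\[
\exp\left((c-b)\left(\frac{e^{au}-1}{e^a-1}-1\right)\right)=\exp\left(c(e^{a(u-1)}-1)\right).
\]
By (\ref{s}), the extinction probability is $s/a$, which gives $\theta$. The root is brown with a finite cluster when it has at least two free children and none of them starts an infinite line of descent in the cluster. This has probability $e^{-a}(e^s-1-s)$. Subtracting it from $s/c$ gives $\zl$.
\end{proof}

The two lemmas show that $\theta>0$ if and only if $\cd<c<\cre$.

\subsection{The projector at bounded distance}
A \emph{block} of $G_n$ is a component of the graph on $\Sigma\cup\partial\Sigma$ formed by the edges touching $\Sigma$. Each equation $(A\phi)(x)=0$ involves the vertices of $\Sigma$ from at most one block. Therefore $\ker A$ is the orthogonal sum of its restrictions to the blocks, and for $x\in\Sigma$ the set $S_x$ lies in the block of $x$. This is the finite-graph version of the description of an eigenspace by its support and boundary that was developed for unimodular trees in \cite{Salez}.

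\begin{lemma}\label{lm:support}
The graph $G_n$ with $\Sigma$ marked converges locally in probability to $T$ with its green vertices marked.
\end{lemma}
\begin{proof}
Let $V_t$ be the set of $t$-green vertices. It is defined locally, and in $T$ it increases to the green set. By $(\star)$, it suffices to show that for each $\varepsilon>0$ and all large $t$, the sets $\Sigma$ and $V_t$ differ by at most $\varepsilon n$ vertices whp. Lemmas \ref{lm:tree} and \ref{lm:cover} and local convergence give $|V_t\setminus\Sigma|=o(n)$, so we only have to bound $|\Sigma\setminus V_t|$.

Let $\cZ_t$ be the set of vertices that, at time $t\le\infty$, receive either a free edge or two edges that are not blocked. By Lemma \ref{lm:leaf},
\[
|\Sigma\cap\cZ_t|\le|\Sigma\cap\cC_t|\le|\cC_t|-|\mathrm{core}|+N_n .
\]
Put $\lambda=b-a$. In $T$, the probability that $o\in\cC_t$ decreases to
\[
e^{-a}\left(1-e^{-\lambda}-\lambda e^{-\lambda}\right)=\frac{(1-a)(b-a)}{c}.
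\]
By Theorem \ref{th:core}, the density of $\Sigma\cap\cZ_t$ is thus arbitrarily small whp when $t$ is large.

Given a vertex set $Z$, add to it every vertex $x$ having a neighbor $w$ with $\partial w\setminus\{x\}\subseteq Z$. Let $Z^{(R)}$ be the result of $R$ such steps. If $x\in Z^{(R)}$ is at distance more than $2R$ from $\Sigma\cap Z$, then the null vector equations give $x\notin\Sigma$.

We claim that almost surely in $T$, a root that is not green lies in $\cZ_\infty^{(R)}$ for some $R$. If such a root is not in $\cZ_\infty$, then it has exactly one undecided child $w$; in particular $\lambda>0$. A child of $w$ is blocked or undecided, and it belongs to $\cZ_\infty$ unless it too has exactly one undecided child. In that case we repeat the argument from it. The vertices at which we repeat form a Galton--Watson tree with mean offspring
\[
\frac{\lambda}{1-e^{-\lambda}}\cdot\frac{\lambda e^{-\lambda}}{1-e^{-\lambda}}=\left(\frac{\lambda}{2\sinh(\lambda/2)}\right)^2<1 .
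\]
This tree is finite, and the claim follows.

Each vertex of $\cZ_\infty$ lies in $\cZ_t$ for all large $t$. We can therefore choose $R$ so that $\PP(o\notin V_t\cup\cZ_t^{(R)})<\varepsilon/3$ for all large $t$. By $(\star)$, for large $t$, whp at most $\varepsilon n/3$ vertices are within distance $2R$ of $\Sigma\cap\cZ_t$. Hence $|\Sigma\setminus V_t|\le 2\varepsilon n/3$ whp.
\end{proof}

By Lemmas \ref{lm:gw} and \ref{lm:support}, there are constants $\theta_K\downarrow\theta$ such that
\begin{equation}\label{upper}
\left|\{x\in\Sigma\colon\text{the block of $x$ has more than $K$ vertices}\}\right|=\theta_Kn+o(n).
\end{equation}
This bounds the rows of $\Pi$ from above. For the converse, let $U_r(x)$ be the set of $t$-green vertices that can be reached from $x$ along at most $2r$ edges, each touching a $t$-green vertex. Given $r,t,\eta$, call $x$ \emph{good} if it is $t$-green, $|U_r(x)|\ge r$, and $|\Pi(x,y)|\ge\eta$ for all $y\in U_{2r}(x)$.

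\begin{lemma}\label{lm:good}
For all $r\geq1$ and $\varepsilon>0$, there are $t$ and $\eta>0$ such that whp, at least $(\theta-\varepsilon)n$ vertices are good.
\end{lemma}
\begin{proof}
By Lemmas \ref{lm:cover} and \ref{lm:gw}, we can choose $R$ and $t$ so that the following local event has probability at least $\theta-\varepsilon/2$ in $T$: the root is $t$-green, $|U_r(o)|\ge r$, and $U_{2r}(o)\subseteq X$ for some $R$-patch $(X,W)$. It remains to find $\eta>0$ such that, for all but $o(n)$ of the $R$-patches of $G_n$, all entries of $\Pi$ on $X\times X$ have modulus at least $\eta$.

In Lemma \ref{lm:patch}, the matrix $Q$ is positive semi-definite, with $Q_{ww}\le R$. By Lemma \ref{lm:tree}, continuity and compactness, there is $\eta>0$, depending only on $R$, such that the required bound holds whenever all off-diagonal entries of $Q$ have modulus at most $\eta$.

Now condition on a given labelled tree being a patch, with given degrees. The neighborhoods in $V'$ of the vertices of $W$ are then independent uniform sets of given sizes, independent of $G'$. For independent uniform $u,u'\in V'$,
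\[
\EE\left[\Pi'(u,u')^2\mid G'\right]=\frac{\tr\Pi'}{|V'|^2}\le\frac1{|V'|}.
\]
The off-diagonal entries of $Q$ therefore tend to $0$ in probability. There are $O(n)$ $R$-patches in total, so the expected number of exceptions is $o(n)$.
\end{proof}

\subsection{Absence of intermediate supports}
Let $Z_Y$ be the set of vertices of $S_Y$ that have a neighbor in $S_Y$. By Lemma \ref{lm:leaf}(iii), we have $|Z_Y|\le N_n$ for all $Y\subseteq\Sigma$.

\begin{lemma}\label{lm:gap}
Assume that $ca\ne1$. There are $\delta,\gamma,\kappa\in(0,1)$ and events $\Omega_n$ holding whp such that, for large $n$ and all $i,j,k_0\ge 1$,
\[
\PP\Big(\Omega_n\cap\big\{\exists\, Y\subseteq\Sigma\colon |Y|=i,\ |Z_Y|\le j,\ |S_Y|\ge k_0,\ |S_Y\cup\partial S_Y|\le\delta n\big\}\Big)\le\binom ni\kappa^{-j}e^{-\gamma k_0}.
\]
\end{lemma}
\begin{proof}
\emph{Choice of constants.} The function
\[
\Psi(g):=ce^{-c}\exp\left(b(e^g-1)\right)=a\exp\left(c(e^{g-a}-1)\right)
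\]
is strictly convex, with $\Psi(a)=a<c$ and $\Psi'(a)=ca\ne1$. So there is $g\in(0,c)$ with $\Psi(g)<g$. By continuity, we can fix $\gamma,\kappa\in(0,1)$ such that, with $\zeta=e^{2\gamma}$ and for all small enough $\delta$,
\begin{equation}\label{super}
\zeta ce^{-c}\exp\left(\zeta b(e^g-1+c\delta)+\kappa g\right)\le g .
\end{equation}

Let $\varepsilon=\gamma/(4c)$. For a graph $G$, let $\Gamma(G)$ be the union of the sets $X$ over all $R$-patches $(X,W)$. By Lemmas \ref{lm:cover} and \ref{lm:gw}, we can fix $R\ge2$ so that
\[
\Omega_n:=\{|\Gamma(G_n)|\ge(a/c-\varepsilon)n\}
\]
holds whp. A vertex shares an $R$-patch with at most $D:=R^R$ vertices. We take $\delta\le\varepsilon/D$, so that on $\Omega_n$, deleting at most $\delta n$ vertices leaves a graph $G''$ with
\begin{equation}\label{Gamma}
|\Gamma(G'')|\ge(a/c-2\varepsilon)n .
\end{equation}
We shall decrease $\delta$ once more below.

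\medskip
\emph{The edges leaving $S\cup W$.} Fix disjoint sets $S,W$ with $k:=|S|+|W|\le\delta n$. Condition on $G''=G_n\setminus(S\cup W)$, and assume (\ref{Gamma}). By Lemma \ref{lm:tree}, each $u\in\Gamma(G'')$ lies in the support of a null vector $\chi_u$ of $G''$ carried by an $R$-patch. These supports have size at most $D$, and each vertex lies in at most $D$ of them.

Let $E$ be the set of pairs $(v,u)$ with $v\in S\cup W$ and $u\in G''$. Each is present as an edge independently, with probability $p=c/n$. Call $(v,u)$ \emph{critical} if $v\in S$ or $u\in\Gamma(G'')$. Link a critical pair $(v,u)$ to all other pairs ending in $\{u\}$ if $v\in S$, and to all other pairs ending in $\supp\chi_u$ if $v\in W$. This defines an undirected graph on $E$ with maximum degree at most $\Delta=3Dk$. Properties (i) and (iii) of Lemma \ref{lm:closed} imply the event
\[
\mathcal N:=\{\text{every critical pair that is present is linked to another present pair}\}.
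\]
On $\mathcal N$, each component of the set of present pairs is either a non-critical singleton or a connected set of size at least two. There are at most $|E|(e\Delta)^{m-1}$ connected sets of size $m$. With $\tau=p/(1-p)$ and $E_{\rm c}$ the set of critical pairs, we obtain
\[
\PP(\mathcal N\mid G'')\le(1-p)^{|E|}\exp\Big(\tau|E\setminus E_{\rm c}|+|E|\tau\sum_{m\ge1}(e\Delta\tau)^m\Big)\le\exp\Big(-p|E_{\rm c}|+O(D\delta+1/n)\,k\Big).
\]
Here we used $|E|\le kn$, we took $D\delta$ small, and the implied constant depends only on $c$. By (\ref{Gamma}),
\[
p|E_{\rm c}|\ge c(1-\delta)|S|+(a-\gamma/2)|W|.
\]
For $\delta$ small enough and $n$ large, it follows that
\begin{equation}\label{closure}
\PP(\mathcal N\mid G'')\le e^{-c|S|-a|W|+\gamma k}.
\end{equation}

\medskip
\emph{Summation over forests.} Suppose that the event in the statement occurs for a given $Y$, and take $S=S_Y$ and $W$ as in Lemma \ref{lm:closed}. By part (ii) of that lemma, $S\cup W$ is spanned by a forest $F\subseteq G_n$ whose set of roots is $Y$ and all of whose edges touch $S$. The number $j(F)$ of its edges inside $S$ is at most $|Z_Y|\le j$. Let $\ell(F)$ be the number of childless vertices of $W$. By part (i), each of them has a neighbor in $S$ other than its parent.

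Now fix a labelled forest $F$, with its partition into $S$ and $W$. Its edges are present with probability $p^{k-i}$. The additional edges at the childless vertices exist with probability at most $(c\delta)^{\ell(F)}$. These two events concern disjoint sets of pairs inside $S\cup W$, so they are independent of each other, of $G''$ and of $\mathcal N$. By (\ref{closure}), the probability that they hold together with (\ref{Gamma}) and $\mathcal N$ is at most $\kappa^{-j}e^{-\gamma k_0}\omega(F)$, where
\[
\omega(F):=p^{k-i}\,(\zeta e^{-c})^{|S|}\,(\zeta e^{-a})^{|W|}\,(c\delta)^{\ell(F)}\,\kappa^{j(F)} .
\]
It remains to show that $\sum_F\omega(F)\le1$ for each $Y$.

The weight $\omega$ is a product over the trees of $F$. Let $\sigma_m$ (respectively $\sigma'_m$) be $c$ times the total weight of the labelled trees of height less than $m$ that are rooted at a given vertex of type $S$ (respectively $W$). We have $\sigma_0=\sigma_0'=0$. Choosing the children of the root and using $\binom nlp^l\le c^l/l!$ gives
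\[
\sigma_{m+1}\le\zeta ce^{-c}\exp(\sigma'_m+\kappa\sigma_m),\qquad\sigma'_{m+1}\le\zeta b\,(e^{\sigma_m}-1+c\delta).
\]
By (\ref{super}) and induction, $\sigma_m\le g$ and $\sigma_m'\le\zeta b(e^g-1+c\delta)$ for all $m$. Hence $\sum_F\omega(F)\le(g/c)^i\le1$. A union bound over $Y$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
If $ca=1$, set $\cG_n=\emptyset$. Otherwise, take $\delta$ from Lemma \ref{lm:gap}. By $(\star)$, we can fix $\delta_1\in(0,e^{-c}/2)$ such that whp, $|S|\le2\delta_1n$ implies $|S\cup\partial S|\le\delta n$. We then define
\[
\cG_n:=\{x\colon|S_x|>\delta_1n\}.
\]

\paragraph{The size of $\cG_n$.} By (\ref{upper}), both $|\cG_n|$ and $\max_x|S_x|$ are at most $\theta n+o(n)$. In particular, $\cG_n$ is empty whp if $\theta=0$.

Assume that $\theta>0$, and fix $\rho\in(0,\delta_1)$. Choose $r$ so large that $\sum_{i\le n/r}\binom ni\le e^{\gamma\rho n/2}$ for large $n$. Apply Lemma \ref{lm:good} with this $r$ and with $\varepsilon=\rho$. Let $\cY$ be the set of good vertices outside $\cG_n$, and suppose that $|\cY|\ge\rho n$.

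Take a maximal subset $Y_0\subseteq\cY$ for which the sets $U_r(y)$, $y\in Y_0$, are pairwise disjoint. Then $|Y_0|\le n/r$. By maximality, each vertex of $\cY$ lies in $U_{2r}(y)\subseteq S_y$ for some $y\in Y_0$, so $|S_{Y_0}|\ge\rho n$. Each row indexed by $Y_0$ has at most $\delta_1n$ non-zero entries. Adding them one at a time, we find $Y\subseteq Y_0$ with
\[
\rho n\le|S_Y|\le2\delta_1n .
\]
Since $|Z_Y|\le N_n=o(n)$, Lemma \ref{lm:gap} shows that whp no such $Y$ exists. Hence $|\cG_n|\ge(\theta-2\rho)n$ whp. As $\rho$ is arbitrary, $|\cG_n|=\theta n+o(n)$.

\paragraph{The localized part (ii)--(iv).} For fixed $K$ and large $n$, the set counted in (\ref{upper}) contains $\cG_n$, as well as every $x$ with $|S_x|>K$. It exceeds $\cG_n$ by $(\theta_K-\theta)n+o(n)$ vertices, which proves (ii).

By Lemma \ref{lm:support}, all but $o(n)$ of the blocks with at most $K$ vertices are patches $(X,W)$, with $X$ the part lying in $\Sigma$. On such a block, $\Pi$ has trace $\dim\ker B=|X|-|W|$. We sum over these blocks, apply Lemma \ref{lm:gw}, and let $K\to\infty$. This gives $\sum_{x\notin\cG_n}\Pi(x,x)=\zl n+o(n)$, and (iii) follows from Theorem \ref{th:rank}.

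If $c\notin\{\cd,e,\cre\}$, then $N_n\le\log n$ whp. Lemma \ref{lm:gap} with $i=1$, $j=\log n$ and $k_0=C\log n$, for $C$ large, gives (iv).

\paragraph{Planting a star.} It remains to prove (\ref{main}) and (i). Let $H_n$ be the number of non-zero entries of $\Pi$. By (ii) and the symmetry of $\Pi$, only $o(n^2)$ of them lie outside $\cG_n\times\cG_n$. Hence $H_n\le\theta^2n^2+o(n^2)$, and it is enough to prove, when $\theta>0$, that
\begin{equation}\label{goal}
\liminf_{n\to\infty}\EE[H_n]/n^2\ge\theta^2 .
\end{equation}
Indeed, these two bounds give (\ref{main}) and the first part of (i), and the lower bound on $\max_x|S_x|$ follows by averaging over $\cG_n$.

Fix integers $N$ and $q$. Let $G'$ be an \ER graph on $n-N-2$ vertices with edge probability $c/n$, and let $u_1,\ldots,u_q$ be distinct uniform vertices of $G'$. For $2\le m\le N+1$, build $G^{(m)}$ from $G'$ by adding a vertex $w$ joined to $u_1,\ldots,u_q$, then $m$ leaves attached to $w$, and then $N+1-m$ isolated vertices. Let $G^{(0)}$ consist of $G'$ and $N+2$ isolated vertices.

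After a uniform relabelling, the law of $G^{(m)}$ has density $J/\EE[J]$ with respect to that of $G_n$, where $J$ counts the ordered $(N+2)$-tuples of vertices forming the planted configuration. The count $J$ is a falling factorial of the number of isolated vertices, multiplied when $m\ge2$ by a sum over the vertices of a bounded local function. Thus $J/n^{N+2-m}$ is bounded, and converges in probability to a positive constant. It follows that $J/\EE[J]\to1$ in $L^1$: each $G^{(m)}$ is within $o(1)$ of $G_n$ in total variation.

Let $\Pi'$ be the projector of $G'$, and let $\cG'$ be the set of its rows with more than $\delta_1n$ non-zero entries. The case $m=0$ shows that $|\cG'|=\theta n+o(n)$. For $m\ge2$, the planted star is a patch. By Lemma \ref{lm:patch}, the projector of $G^{(m)}$ satisfies, for $x,y\in G'$,
\begin{equation}\label{rankone}
\Pi^{(m)}(x,y)=\Pi'(x,y)-\frac{\xi_x\xi_y}{m+Q},\qquad \xi_x=\sum_{i=1}^q\Pi'(x,u_i),
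\end{equation}
where $Q\ge0$ does not depend on $m$. If $\xi_x\xi_y\neq0$, then (\ref{rankone}) vanishes for at most one value of $m$.

Whp, $G'$ has more than $\delta_1n$ isolated vertices. On this event, a row $x\in\cG'$ has more than $\delta_1n$ zero entries and more than $\delta_1n$ non-zero ones. So for a uniform vertex $u$, the variable $\Pi'(x,u)$ has no atom of mass above $1-\delta_1$. The $u_i$ can be coupled with independent uniform vertices, up to an event of probability $o(1)$. The Kolmogorov--Rogozin inequality \cite{Rog} states that a sum of $q$ independent variables with no atom above $1-\delta_1$ has no atom above $C_0/\sqrt{q\delta_1}$, where $C_0$ is an absolute constant. Therefore, for $m$ uniform in $\{2,\ldots,N+1\}$ and all $x,y\in\cG'$,
\[
\PP\left(\Pi^{(m)}(x,y)=0\mid G'\right)\le\frac{2C_0}{\sqrt{q\delta_1}}+\frac1N+o(1).
\]
We sum over $x,y\in\cG'$ and use the total variation estimate. Letting $n\to\infty$, and then $q,N\to\infty$, gives (\ref{goal}).\qed

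\subsection{Proof of Theorem \ref{th:basis}}
\paragraph{Outside the window.} Consider a block that is a tree. For a non-empty set $X$ of its vertices in $\Sigma$, let $\mathcal K(X)$ be the space of null vectors supported in $X$. We claim that $\mathcal K(X)$ has an orthonormal basis of cost at most $2|X|(1+\log_{3/2}|X|)$.

Choose a vertex $v$ of the tree whose removal leaves components containing at most $|X|/2$ elements of $X$ each. These components can be grouped into two classes, which split $X\setminus\{v\}$ into sets $X_1,X_2$ of size at most $2|X|/3$. If $\phi\in\mathcal K(X)$ satisfies $\phi(v)=0$ and $\sum_{x\in X_1\cap\partial v}\phi(x)=0$, then its restrictions to $X_1$ and $X_2$ are null vectors. The orthogonal sum $\mathcal K(X_1)\oplus\mathcal K(X_2)$ thus has codimension at most $2$ in $\mathcal K(X)$. Completing a basis of it costs at most $2|X|$, and the claim follows by induction.

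Now let $ca\le1$, and collect these bases over all blocks that are trees with at most $K$ vertices. By (\ref{upper}), the resulting orthonormal family misses at most $\theta_Kn+o(n)$ dimensions, and $\theta_K\to0$. By Lemma \ref{lm:support}, its cost is at most
\[
2n\,\EE\left[(1+\log_{3/2}P)\mathbf 1_{(o\text{ is green})}\right]+o(n),
\]
where $P$ is the number of green vertices in the cluster of $o$. Given that $o$ is green, $P$ is the total progeny of a critical or subcritical Galton--Watson tree with finite positive offspring variance. Hence $\PP(P>k)=O(k^{-1/2})$, and the expectation is finite. Letting $K$ grow slowly with $n$ proves (i).

\paragraph{Inside the window.} By Lemma \ref{lm:good}, for each $r$ there is $\eta(r)>0$ such that whp, at least $\theta n/2$ rows of $\Pi$ have at least $r$ entries of modulus at least $\eta(r)$. Given $C$, set $L=\lceil8C/\theta\rceil$ and $K_0=1$. For $0\le i<L$, put $\eta_i=\eta(LK_i+1)$ and choose an integer $K_{i+1}>K_i$ with $C/K_{i+1}\le\theta\eta_i^2/16$. Finally, let $\varepsilon=\min_{i<L}\theta\eta_i^2/16$. We work on the event that the statement above holds for the $L$ values $r=LK_i+1$.

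Suppose that an orthonormal family of at least $\dim\ker A-\varepsilon n$ null vectors has cost at most $Cn$. For some $i<L$, its vectors with support size in $(K_i,K_{i+1}]$ have cost at most $Cn/L\le\theta n/8$. Let $\widetilde\Pi$ be the projector onto the span of its vectors with support size at most $K_{i+1}$. There are at most $Cn/K_{i+1}$ other vectors in the family, so
\begin{equation}\label{trace}
\tr(\Pi-\widetilde\Pi)\le\varepsilon n+Cn/K_{i+1}\le\theta\eta_i^2n/8 .
\end{equation}

At most $\theta n/8$ vertices lie in more than $L$ supports, and at most $\theta n/8$ lie in a support of size in $(K_i,K_{i+1}]$. At every other vertex $x$, the row $\widetilde\Pi e_x$ has at most $LK_i$ non-zero entries. For at least $\theta n/4$ of those vertices, the row $\Pi e_x$ has more than $LK_i$ entries of modulus at least $\eta_i$, and therefore $\|(\Pi-\widetilde\Pi)e_x\|^2\ge\eta_i^2$. Since $\Pi-\widetilde\Pi$ is an orthogonal projector, its trace is the sum of the squared norms of its rows, and so it is at least $\theta\eta_i^2n/4$. This contradicts (\ref{trace}) and proves (ii).\qed

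\end{document}
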